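\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\ch}{ch}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\disc}{\overline{\Delta}}

\begin{document}

\title[A short proof of a Bogomolov-Gieseker type inequality]{A short
proof of the Bogomolov-Gieseker type inequality on threefolds with
vanishing Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


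\subjclass[2020]{14F08, 14J30, 14G17}

\keywords{Tilt-stability, Bogomolov-Gieseker inequality, Frobenius
morphism, abelian threefold}

\begin{abstract}
We give a short proof of H.~M.~Sun's theorem that the inequality of
Bayer, Macr\`i and Toda holds, in every characteristic, on threefolds
with semistable tangent bundle and vanishing Chern classes. The third
Chern character is bounded by a single restriction to a fixed surface,
on which only the cohomology of powers of an ample line bundle has to
be estimated. The proof starts from the definition of tilt-stability,
and it uses neither Dirichlet approximation nor reduction modulo $p$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S1}

Bayer, Macr\`i and Toda \cite{BMT} proposed to construct Bridgeland
stability conditions \cite{Bri} on a threefold from an upper bound for
the third Chern character of tilt-stable objects. Their conjectural
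bound holds, for example, on $\mathbb{P}^3$ \cite{Mac}, on Fano
threefolds of Picard number one \cite{Li1}, and on complex abelian
threefolds \cite{MP, BMS}. It fails on the blow-up of $\mathbb{P}^3$
at a point \cite{Sch}.

Stability conditions are now known to exist on all smooth complex
projective varieties \cite{Li2}. Building on this, Li, Liu, Perry and
Zhao \cite{LLPZ} proved the bound in characteristic zero up to an
error term; see also \cite{Rek}. This paper concerns the following
theorem of H.~M.~Sun \cite[Theorem 1.1]{Sun}, which has no error term
and no restriction on the characteristic. We state it for semistable
objects, which include the stable ones.

\begin{theorem}\label{main}
Let $H$ be an ample divisor on a smooth projective threefold $X$ over
an algebraically closed field $k$. Suppose that $K_X$ is numerically
trivial, that $Hc_2(X)=0$, and that $T_X$ is $\mu_H$-semistable. Let
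$\alpha>0$ and $\beta$ be real numbers. If $E$ is
$\nu_{\alpha,\beta}$-semistable and $\nu_{\alpha,\beta}(E)=0$, then
$$\ch_3^{\beta}(E)\leq\frac{\alpha^2}{6}H^2\ch_1^{\beta}(E).$$
\end{theorem}

In characteristic zero the theorem goes back to Bayer, Macr\`i and
Stellari \cite{BMS}. As far as we know, \cite{Sun} contains the only
earlier proof that covers positive characteristic.

We keep the outline of those two papers. An induction on the
discriminant, due to \cite{Mac} and \cite[Section 5]{BMS}, leads to an
object $E$ that stays semistable as $(\alpha,\beta)$ tends to a point
$(0,b)$. One then shows $\ch_3^b(E)\leq0$ by estimating Euler
characteristics of pull-backs of $E$ along finite maps
$f_q:Y\to X$ with $f_q^*H\sim qL$, where $L$ is a fixed ample divisor.
These are multiplication maps in \cite{BMS} and Frobenius maps in
\cite{Sun}. The proof becomes simpler in four places.

\begin{enumerate}
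\item All real numbers $b$ are treated at once. Take the integer $m$
with $m<qb\leq m+1$. Then $H^2$ of $f_q^*E(-mL)$ vanishes, and $H^0$
injects into the cohomology of a fixed surface. This replaces the
integral, rational and irrational cases of \cite[Section 4]{Sun},
together with the theorems of Euler and Dirichlet and the double limit
used there.

\item The cohomology on the surface is bounded by resolving $E$ by
line bundles. This replaces \cite[Lemma 4.2]{Sun}, which rests on
Langer's bounds for the instability of Frobenius pull-backs and for
spaces of sections.

\item The direct images that we need are semistable by adjunction, so
the theorem of X.~Sun \cite{SunX} is not used. The same argument
applies to an abelian cover. Thus both characteristics are handled
together, with Yau's theorem taking the place of tilt-stability in
families \cite{BLMNPS}.

\item We use no Harder-Narasimhan or Jordan-H\"older filtrations for
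tilt-stability and no deformation theory of stability conditions, and
we do not quote the reduction theorem \cite[Theorem 5.4]{BMS}. The few
facts that are needed follow directly from Bogomolov's inequality for
sheaves.
\end{enumerate}

Apart from textbook material, the only results quoted without proof
are the three classical ones collected in Theorem \ref{classical}.
None of them involves tilt-stability or $\ch_3$.

Several further ideas come from earlier work. Testing $E$ against
Frobenius direct images of line bundles is the idea of
\cite[Proposition 3.4]{Sun}. Resolutions by line bundles are a familiar
way to control Frobenius pull-backs, as in \cite{Ara}, and the rounding
of $qb$ is the one used for Hilbert-Kunz density functions \cite{Tri}.
The statements on tilt-stability in Section \ref{S2} and Lemma
\ref{hom} are known, and their sources are given where they appear.
The general theory is developed in \cite{BMT, BMS}, and over arbitrary
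fields in \cite{LM}.

\subsection*{Organization of the paper}
Section \ref{S2} fixes the definitions and proves the facts on
tilt-stability that enter the induction. Section \ref{S3} constructs
the maps $f_q$ and proves a vanishing theorem for pull-backs.
Section \ref{S4} contains the estimate for $\ch_3$ and the induction.

\subsection*{Notation}
Throughout, $(X,H)$ is as in Theorem \ref{main}. The cohomology
sheaves of $E\in\D^b(X)$ are $\cH^i(E)$, its hypercohomology groups
are $H^i(X,E)$, and $h^i=\dim H^i$. Pull-backs and restrictions of
complexes are derived. For $x\in\mathbb{R}$ we put
$\ch^x=e^{-xH}\ch$ and
$$e_i^x(E)=H^{3-i}\ch_i^x(E),\qquad
\disc(E)=e_1^x(E)^2-2e_0(E)e_2^x(E).$$
Here $e_0=e_0^x$ does not depend on $x$, and
$\frac{d}{dx}e_i^x=-e_{i-1}^x$. Hence $\disc(E)$ does not depend on
$x$ either, and taking $x=0$ shows that it is an integer.

\subsection*{Convention}
In characteristic $p$, Frobenius means the absolute Frobenius $F$. It
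is finite and flat on $X$. It is not $k$-linear, but since $k$ is
perfect, $F_*$ preserves the dimensions of cohomology groups.

\section{Preliminaries}\label{S2}

\subsection{Stability for sheaves}
The slope of a sheaf $G$ is $\mu_H(G)=e_1^0(G)/e_0(G)$, or $+\infty$
if $G$ is torsion. A sheaf is called semistable if it is
$\mu_H$-semistable. By \emph{the slopes} of $G$ we mean the slopes of
its Harder-Narasimhan factors.

\begin{theorem}\label{classical}
Let $Z$ be a smooth projective threefold over $k$ with an ample
divisor $H$, and let $G$ be a semistable torsion free sheaf on $Z$.
\begin{enumerate}
\item \textup{(Mehta-Ramanathan \cite[Theorem 2.1]{MR})} If
$\Char k>0$ and all slopes of $\Omega^1_Z$ are $\leq0$, then all
Frobenius pull-backs of $G$ are semistable.
\item \textup{(Bogomolov \cite[Theorem 7.3.1]{HL}, Langer
\cite[Theorem 3.2]{Lan})} If $\Char k=0$, or if all Frobenius
pull-backs of $G$ are semistable, then
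$$H\big(\ch_1(G)^2-2\ch_0(G)\ch_2(G)\big)\geq0.$$
\item \textup{(Yau \cite{Yau}; see \cite[Chapter IV, \S4]{Kob})} If
$k=\mathbb{C}$, $K_Z$ is numerically trivial and $Hc_2(Z)=0$, then $Z$
has a finite \'etale cover by an abelian threefold.
\end{enumerate}
\end{theorem}

On $X$ the sheaf $\Omega_X^1$ is semistable of slope zero. So (1), (2)
and the Hodge index theorem give
\begin{equation}\label{bog}
\disc(G)\geq0\quad\text{for every semistable torsion free sheaf $G$ on $X$.}
\end{equation}

It is convenient to record a pair $(\alpha,\beta)$ with $\alpha>0$ as
the open interval $I=(\beta-\alpha,\beta+\alpha)$. Set
$$N_I=e_2^\beta-\frac{\alpha^2}{2}e_0,\qquad
g_I(x)=\frac{(x-\beta)^2-\alpha^2}{2}.$$
The function $g_I$ is convex, and it is negative exactly on $I$. For
every $x\in\mathbb{R}$ we have
\begin{equation}\label{expand}
N_I=e_2^x+(x-\beta)e_1^x+g_I(x)e_0.
\end{equation}
If $G$ is torsion free and semistable of slope $\mu$, then
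$e_1^\mu(G)=0$, and $e_2^\mu(G)\leq0$ by (\ref{bog}). Therefore
\begin{equation}\label{key}
N_I(G)\leq g_I(\mu)e_0(G).
\end{equation}

\subsection{Tilt-stability}
Let $\cT_x$ consist of the sheaves whose slopes are all $>x$, and
$\cF_x$ of those whose slopes are all $\leq x$. Tilting at this torsion
pair gives the heart $\Coh^x(X)=\langle\cF_x[1],\cT_x\rangle$ of a
bounded t-structure on $\D^b(X)$, and $e_1^x\geq0$ on this heart.

On $\Coh^\beta(X)$ one defines $\nu_{\alpha,\beta}=N_I/e_1^\beta$, with
value $+\infty$ when $e_1^\beta=0$. An object $E\in\Coh^\beta(X)$ is
\emph{$\nu_{\alpha,\beta}$-semistable} if
$\nu_{\alpha,\beta}(A)\leq\nu_{\alpha,\beta}(E/A)$ for all subobjects
$0\neq A\subsetneq E$.

The first lemma is the positivity property of \cite[Lemma 3.2.1]{BMT}.

\begin{lemma}\label{pos}
Let $x\in I$, and let $B\in\Coh^x(X)$ satisfy $e_1^x(B)=0$. Then
$N_I(B)\geq0$, with equality if and only if $B$ is a sheaf of finite
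length. In particular, sheaves of finite length are closed under
subobjects and quotients in $\Coh^x(X)$.
\end{lemma}

\begin{proof}
Both $\cH^0(B)$ and $\cH^{-1}(B)$ have $e_1^x=0$. So $\cH^0(B)$ has
dimension at most one and contributes $H\ch_2(\cH^0(B))\geq0$, which is
zero exactly when it has finite length. If $\cH^{-1}(B)\neq0$, it is
semistable of slope $x$, and its contribution is positive by
(\ref{key}). The last assertion follows from the additivity of $e_1^x$
and $N_I$.
\end{proof}

We work with a linear form of semistability, in the manner of King
\cite{King}.

\begin{definition}\label{bal}
Let $x\in I$. A non-zero object $E\in\Coh^x(X)$ is
\emph{$I$-balanced at $x$} if
\begin{enumerate}
\item[(a)] $N_I(E)=0$;
\item[(b)] $N_I(A)\leq0$ for every subobject $A\subset E$ in
$\Coh^x(X)$;
\item[(c)] $\Hom(T,E)=0$ for every sheaf $T$ of finite length.
\end{enumerate}
\end{definition}

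Every quotient of such an object has $N_I\geq0$, and $e_1^x(E)>0$ by
Lemma \ref{pos}.

An object $E$ as in Theorem \ref{main} is $I$-balanced at $\beta$.
Indeed, if $N_I(A)>0$, then $N_I(E/A)<0$, so $e_1^\beta(E/A)>0$ by Lemma
\ref{pos}, and $\nu_{\alpha,\beta}(A)>0>\nu_{\alpha,\beta}(E/A)$. This
proves (b). The image of a non-zero map $T\to E$ would be a
destabilizing subobject of finite length, which proves (c).

The next lemma combines the Bogomolov inequality for tilt-stable
objects \cite[Theorem 7.3.1]{BMT} with Bertram's nested wall theorem
\cite[Lemma 4.3]{BMS}. The slope bounds with which its proof begins
also appear in \cite[Section 2.2]{LLPZ}.

\begin{lemma}\label{indep}
Let $I=(s,t)$, and let $E$ be $I$-balanced at $x$. Then
\begin{enumerate}
\item $e_1^s(E)\geq0$, $e_1^t(E)\geq0$ and
$\disc(E)=e_1^s(E)e_1^t(E)\geq0$;
\item $E$ is $I$-balanced at every $y\in I$.
\end{enumerate}
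\end{lemma}

\begin{proof}
If $G$ is the first Harder-Narasimhan factor of $\cH^{-1}(E)$, then
$G[1]$ is a subobject of $E$. If $\cH^0(E)$ is not torsion and $G$ is
its last factor, then $G$ is a quotient of $E$. In both cases
$N_I(G)\geq0$, so $\mu_H(G)\notin I$ by (\ref{key}). Thus the slopes of
$\cH^{-1}(E)$ are $\leq s$ and those of $\cH^0(E)$ are $\geq t$. It
follows that $E\in\Coh^y(X)$ for all $y\in I$, and that
$e_1^s(E),e_1^t(E)\geq0$. By (a),
$$\disc(E)=e_1^\beta(E)^2-\alpha^2e_0(E)^2=e_1^s(E)e_1^t(E).$$

It remains to check (b) at $y$. Let $0\to A\to E\to B\to0$ be exact in
$\Coh^y(X)$, and take the long exact sequence of cohomology objects
$\cH^i_x$ with respect to $\Coh^x(X)$.

If $y>x$, then $A$ and $B$ have cohomology only in degrees $-1$ and
$0$, and $K=\cH_x^{-1}(B)$ lies in $\cT_x\cap\cF_y$. The sequence shows
that $A\in\Coh^x(X)$ and that $A\to E$ has kernel $K$. Let $A'$ be its
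image.

If $y<x$, then $A$ and $B$ have cohomology only in degrees $0$ and $1$,
and $\cH_x^1(A)=K[1]$ with $K\in\cT_y\cap\cF_x$. The sequence shows
that $A'=\cH_x^0(A)$ injects into $E$.

In both cases $A'$ is a subobject of $E$ in $\Coh^x(X)$, the slopes of
$K$ lie in $I$, and $N_I(A)=N_I(A')+N_I(K)$. This is $\leq0$ by (b) and
(\ref{key}).
\end{proof}

From now on we simply say that $E$ is \emph{$I$-balanced}.

\subsection{The discriminant at a wall}
The discriminant drops when an object is destabilized (compare
\cite[Corollary 3.10]{BMS}). We need this fact in the following form.

\begin{lemma}\label{wall}
Let $E$ be $I$-balanced, and let $I_n$ be intervals whose endpoints
converge to those of $I$. Suppose that, for every $n$, we have
$N_{I_n}(E)=0$ but $E$ is not $I_n$-balanced. Then $E$ is an extension
of two $I$-balanced objects $A$ and $B$ with
$\disc(A)+\disc(B)<\disc(E)$.
\end{lemma}

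\begin{proof}
Write $I=(s,t)=(\beta-\alpha,\beta+\alpha)$ and work in
$\Coh^\beta(X)$. Every subobject $A\subset E$ satisfies
\begin{equation}\label{bounds}
e_0(A)\geq-e_0(\cH^{-1}(E)),\qquad
0\leq e_1^\beta(A)\leq e_1^\beta(E),\qquad
e_2^\beta(A)\leq\tfrac12e_1^\beta(E)^2.
\end{equation}
Only the last bound needs an argument. Let $G$ be $\cH^0(A)$ modulo
torsion, and let $A'$ be the kernel of the surjection $A\to G$. Then
$e_0(A')\leq0$, so $e_2^\beta(A')\leq0$ by (b). The Harder-Narasimhan
factors $G_j$ of $G$ have $e_1^\beta(G_j)>0$ and $e_0(G_j)\geq1$, so
(\ref{bog}) gives
$e_2^\beta(G)\leq\frac12\sum_je_1^\beta(G_j)^2\leq\frac12e_1^\beta(E)^2$.

We may assume that $\beta\in I_n$ for all $n$. Then there are
subobjects $A_n\subset E$ with $N_{I_n}(A_n)>0$. Expand $N_{I_n}$ by
(\ref{expand}) at $x=\beta$. Since $g_{I_n}(\beta)\to-\alpha^2/2<0$,
the bounds (\ref{bounds}) force $e_0(A_n)$ to be bounded above and
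$e_2^\beta(A_n)$ to be bounded below. So the vectors
$(e_0,e_1^0,e_2^0)(A_n)\in\mathbb{Z}^2\oplus\frac12\mathbb{Z}$ are
bounded, and after passing to a subsequence they are all equal. Put
$A=A_1$ and $B=E/A$. Then $N_{I_n}(A)>0$ for all $n$. Passing to the
limit and using (b), we get
\begin{equation}\label{signs}
N_I(A)=N_I(B)=0,\qquad N_{I_1}(A)>0>N_{I_1}(B).
\end{equation}

Fix an integer $j>\beta$. Since $\cO_X(jH)\in\Coh^\beta(X)$, a sheaf of
finite length that is a subobject of $B$ has length at most
$\dim\Hom(\cO_X(jH),B)$. Choose one of maximal length, replace $A$ by
its preimage in $E$, and replace $B$ by the new quotient. This
preserves (\ref{signs}), and $B$ now satisfies (c). The subobject $A$
inherits (c) from $E$, and both objects inherit (b) because
$N_I(A)=0$. Hence $A$ and $B$ are $I$-balanced.

The functions $e_1^s,e_1^t$ are linear coordinates on the plane $N_I=0$
in the space of vectors $(e_0,e_1^0,e_2^0)$. By Lemma \ref{indep}, the
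vectors of $A$ and $B$ lie in the closed first quadrant. By
(\ref{signs}) they are non-zero and lie on different rays. Therefore
$$\disc(E)-\disc(A)-\disc(B)=e_1^s(A)e_1^t(B)+e_1^t(A)e_1^s(B)>0,$$
as required.
\end{proof}

\section{Direct images of line bundles}\label{S3}

We begin with the maps along which objects will be pulled back. The
rest of the proof does not distinguish between characteristics.

\begin{lemma}\label{covers}
There are a smooth projective threefold $Y$ with $K_Y$ numerically
trivial, an ample divisor $L$ on $Y$ with $Lc_2(Y)=0$, and finite flat
surjective morphisms $f_q:Y\to X$, indexed by an infinite set of
positive integers $q$, such that:
\begin{enumerate}
\item $f_q^*\cO_X(H)\cong\cO_Y(qL)$;
\item if $G$ is torsion free and semistable, then $f_q^*G$ is
$\mu_L$-semistable of slope $q\mu_H(G)$;
\item for $E\in\D^b(X)$ and $m\in\mathbb{Z}$,
$$\chi\big(Y,f_q^*E(-mL)\big)=q^3\frac{L^3}{H^3}\ch_3^{m/q}(E)+c_Eq,$$
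where the constant $c_E$ is independent of $q$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Char k=p>0$, take $(Y,L)=(X,H)$, $q=p^n$ and $f_q=F^n$. Then (1)
is clear, and $\ch_i(f_q^*E)=q^i\ch_i(E)$. So (2) follows from Theorem
\ref{classical}(1), and (3) is the Riemann-Roch formula, with
$c_E=c_2(X)\ch_1(E)/12$.

If $\Char k=0$, there is a finite \'etale cover $\pi:Y\to X$ by an
abelian threefold, by Theorem \ref{classical}(3) and the Lefschetz
principle. Any line bundle on $Y$ becomes symmetric after a twist by
an element of $\Pic^0(Y)$, and for an ample line bundle such a twist is
a translate \cite[\S8]{Mum}. After composing $\pi$ with a translation,
we may thus assume that $L=\pi^*H$ is symmetric, so that
$[n]^*L\sim n^2L$. Take $q=n^2$ and $f_q=\pi\circ[n]$. Then (1) holds,
and so $\deg f_q=q^3L^3/H^3$. Finite pull-backs preserve semistability
in characteristic zero \cite[Lemma 3.2.2]{HL}, which gives (2).
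Riemann-Roch gives (3) with $c_E=0$.
\end{proof}

Call a semistable vector bundle $W$ on $X$ a \emph{test bundle of slope
$w$} if $e_1^w(W)=e_2^w(W)=0$. Then $W^\vee$ and $W\otimes\omega_X$ are
test bundles of slopes $-w$ and $w$.

\begin{lemma}\label{test}
For every integer $m$, the sheaf $V=f_{q*}\cO_Y(-mL)$ is a test bundle
of slope $-m/q$.
\end{lemma}

\begin{proof}
It is locally free because $f_q$ is finite and flat. The projection
formula gives $\chi(X,V(-xH))=\chi(Y,\cO_Y(-(qx+m)L))$ for
$x\in\mathbb{Z}$. By Riemann-Roch, this reads
$$e_3^x(V)+\tfrac1{12}c_2(X)\ch_1(V)=-\tfrac16(qx+m)^3L^3.$$
This is an identity of polynomials in $x$. Its first two derivatives at
$x=-m/q$ give $e_2^{-m/q}(V)=e_1^{-m/q}(V)=0$.

If $G\subset V$ is a non-zero semistable subsheaf, adjunction gives a
non-zero map $f_q^*G\to\cO_Y(-mL)$. By Lemma \ref{covers}(2),
$\mu_H(G)\leq-m/q=\mu_H(V)$. So $V$ is semistable.
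\end{proof}

The next lemma is usually deduced from the tilt-stability of bundles
with $\disc=0$ \cite[Corollary 3.11]{BMS}. We argue directly with the
slopes of a kernel or cokernel, in the spirit of \cite{AB, Sun2}.

\begin{lemma}\label{hom}
Let $E$ be $I$-balanced, where $I=(s,t)$, and let $W$ be a test bundle
of slope $w$.
\begin{enumerate}
\item If $w>t$, then $\Hom(W,E)=0$.
\item If $w<s$, then $\Hom(E,W[1])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $\Coh^\beta(X)$, where $\beta$ is the midpoint of $I$. Put
$$\lambda=\frac{g_I(w)}{w-\beta},\qquad M=N_I-\lambda e_1^\beta.$$
Then $M(W)=0$ by (\ref{expand}). The convex function
$g_I(x)-\lambda(x-\beta)$ is negative at $\beta$ and zero at $w$. By
(\ref{key}), it follows that $M(K)\leq0$ for every sheaf $K$ whose
slopes lie in the closed interval between $\beta$ and $w$.

(1) Here $\lambda>0$ and $W\in\Coh^\beta(X)$. Let $K$ and $J$ be the
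kernel and image of a map $W\to E$. Then $K$ is a sheaf in
$\cT_\beta$, and the exact sequence $0\to\cH^{-1}(J)\to K\to W$ shows
that its slopes are $\leq w$. So $M(J)=-M(K)\geq0$. As $J$ is a
subobject of $E$,
$$0\geq N_I(J)\geq\lambda e_1^\beta(J)\geq0.$$
By Lemma \ref{pos}, $J$ is a sheaf of finite length. Hence $J=0$ by
Definition \ref{bal}(c).

(2) Here $\lambda<0$ and $W[1]\in\Coh^\beta(X)$. Let $J$ be the image
of a map $E\to W[1]$. The cokernel is $K[1]$ with $K\in\cF_\beta$, and
the exact sequence $W\to K\to\cH^0(J)\to0$ shows that the slopes of $K$
are $\geq w$. So $M(J)=M(K)\leq0$. As $J$ is a quotient of $E$,
$$0\leq N_I(J)\leq\lambda e_1^\beta(J)\leq0.$$
Again $J$ is a sheaf of finite length. Since $W$ is locally free,
$\Ext^1(J,W)=0$, and the map is zero.
\end{proof}

\begin{proposition}\label{vanish}
Let $E$ be $I$-balanced, where $I=(s,t)$, and let $m$ be an integer.
\begin{enumerate}
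\item If $m/q>t$, then $H^0(Y,f_q^*E(-mL))=0$.
\item If $m/q<s$, then $H^2(Y,f_q^*E(-mL))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{test}, $W=(f_{q*}\cO_Y(-mL))^\vee$ is a test bundle of
slope $m/q$. The projection formula identifies $H^i(Y,f_q^*E(-mL))$
with $\Hom(W,E[i])$. For $i=2$ this space is Serre dual to
$\Hom(E,W\otimes\omega_X[1])$. Now apply Lemma \ref{hom}.
\end{proof}

\section{The proof of the main theorem}\label{S4}

\subsection{The limiting case}

\begin{proposition}\label{limit}
Let $b\in\mathbb{R}$. Suppose that $E$ is $I_n$-balanced for a sequence
of intervals $I_n$ both of whose endpoints tend to $b$. Then
$\ch_3^b(E)\leq0$.
\end{proposition}

\begin{proof}
Fix an integer $d\geq2$ with $dL$ very ample, and a smooth surface
$S\in|dL|$. For each $q$ put
$$m=\lceil qb\rceil-1,\qquad E_q=f_q^*E(-mL).$$
Then $m/q<b<(m+d)/q$. Proposition \ref{vanish}, applied to $I_n$ with
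$n$ large, gives
$$H^2(Y,E_q)=0,\qquad H^0(Y,E_q(-S))=0.$$
Since $f_q$ is flat, $H^i(Y,E_q)=0$ unless $-1\leq i\leq3$. Hence the
triangle $E_q(-S)\to E_q\to E_q|_S$ yields
\begin{equation}\label{chi}
\chi(Y,E_q)\leq h^0(Y,E_q)\leq h^0(S,E_q|_S).
\end{equation}

As $H$ is ample, $E$ is quasi-isomorphic to a bounded above complex
$P^\bullet$ whose terms are finite direct sums of line bundles
$\cO_X(jH)$. Fix one. Then $E_q|_S$ is represented by
$f_q^*P^\bullet(-mL)|_S$. Sheaves on $S$ have no cohomology above
degree two, so the hypercohomology spectral sequence gives
$$h^0(S,E_q|_S)\leq\sum_{i=0}^2h^i\big(S,f_q^*P^{-i}(-mL)|_S\big).$$
The right hand side is a sum of a fixed number of terms
$h^i(S,\cO_S((qj-m)L))$, with $j$ in a fixed finite set and
$|m|=O(q)$. By Serre vanishing, Serre duality and Riemann-Roch, there
is a constant $C$ with $h^i(S,\cO_S(lL))\leq C(1+l^2)$ for all $i$ and
all $l\in\mathbb{Z}$. Thus $h^0(S,E_q|_S)=O(q^2)$.

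Now (\ref{chi}) and Lemma \ref{covers}(3) give
$\ch_3^{m/q}(E)\leq O(1/q)$. Since $m/q\to b$ as $q\to\infty$, the
proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $I=(\beta-\alpha,\beta+\alpha)$, consider the additive function
$$\delta_I=e_3^\beta-\frac{\alpha^2}{6}e_1^\beta.$$
By the remarks after Definition \ref{bal}, it is enough to show that
$\delta_I(E)\leq0$ for every $I$ and every $I$-balanced object $E$.
Following \cite[Section 5]{BMS}, we use induction on $\disc(E)$, which
is a non-negative integer by Lemma \ref{indep}. So assume the claim for
all intervals and all balanced objects of smaller discriminant.

We shrink $I$ while keeping $N_I(E)=0$. Write $r=e_0(E)$. For
$0\leq a\leq\alpha$, define $b(a)$ by
$$e_1^{b(a)}(E)=\sqrt{\disc(E)+a^2r^2}$$
if $r\neq0$, and by $b(a)=\beta$ if $r=0$. In both cases the displayed
equation holds, $b(a)$ is continuous, $b(\alpha)=\beta$, and
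$e_2^{b(a)}(E)=a^2r/2$. For $a>0$, the interval
$I(a)=(b(a)-a,b(a)+a)$ therefore satisfies $N_{I(a)}(E)=0$. Moreover
$e_1^{b(a)}(E)>0$ and $b'(a)=-ar/e_1^{b(a)}(E)$ for $a>0$.

The function
$$\delta(a)=e_3^{b(a)}(E)-\frac{a^2}{6}e_1^{b(a)}(E)$$
is continuous on $[0,\alpha]$, and for $a>0$ we compute
$$\delta'(a)=-\frac{a^2r}{3}b'(a)-\frac a3e_1^{b(a)}(E)
=-\frac{a\,\disc(E)}{3e_1^{b(a)}(E)}\leq0.$$
Let $a_0$ be the infimum of the numbers $a\in(0,\alpha]$ for which $E$
is $I(a)$-balanced. Since $\delta_I(E)=\delta(\alpha)\leq\delta(a_0)$,
it suffices to show that $\delta(a_0)\leq0$.

If $a_0=0$, then $\delta(0)=\ch_3^{b(0)}(E)\leq0$ by Proposition
\ref{limit}.

If $a_0>0$, the point $x=b(a_0)$ lies in $I(a)$ for all $a$ near $a_0$.
By Lemma \ref{indep}(2), we may pass to the limit in Definition
\ref{bal}(b) within the fixed category $\Coh^x(X)$. So $E$ is
$I(a_0)$-balanced, while it is not $I(a)$-balanced for $0<a<a_0$. By
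Lemma \ref{wall}, $E$ is an extension of two $I(a_0)$-balanced objects
$A$ and $B$ of smaller discriminant. The induction hypothesis gives
$$\delta(a_0)=\delta_{I(a_0)}(A)+\delta_{I(a_0)}(B)\leq0,$$
and Theorem \ref{main} is proved. \qed

\end{document}
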